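\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ind}{\!\uparrow}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PGammaL}{\mathrm{P\Gamma L}}

\begin{document}

\begin{abstract}
We give a short proof of the classification, due to Wildon and to Godsil and
Meagher, of the multiplicity-free permutation characters of $S_n$ for
$n \ge 66$. Both earlier proofs start from Saxl's list of candidate subgroups,
which we do not assume. Our main tool is that a multiplicity-free subgroup $G$
and any overgroup $B$ have the same orbits on the cosets of $B$. This settles
the hardest case, that of subgroups of $S_2 \wr S_k$, without decomposing any
character.
\end{abstract}

\title[Multiplicity-free permutation characters]{A short proof of the
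classification of multiplicity-free permutation characters of symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\emph{Keywords:} multiplicity-free, symmetric group, permutation character,
Gelfand pair, matching

\bigskip

The aim of this paper is to find, by a short argument, all the
multiplicity-free permutation characters of the symmetric groups of degree at
least $66$.

We first fix notation. We write $\chi^\lambda$ for the irreducible character
of $S_n$ indexed by the partition $\lambda$, and $\uparrow$ for induction. For
a character $\phi$ of $S_n$ put $\phi' = \phi \times \sgn$; thus
$(\chi^\lambda)' = \chi^{\lambda'}$, where $\lambda'$ is the conjugate
partition. For $G \le S_n$ put $\pi_G = 1_G\ind^{S_n}$, and call $G$
\emph{multiplicity-free} if no irreducible character occurs twice in $\pi_G$.
Subgroups are taken up to conjugacy, and when $n = 2k+1$ a subgroup of $S_{2k}$
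is understood to fix the last point. Let $G_5$ be the Frobenius group of order
$20$ in $S_5$, and let $G_6 = \PGL(2,5) \le S_6$ and
$G_9 = \PGammaL(2,8) \le S_9$ act on their projective lines.

The result to be proved is \cite[Theorem~2]{Wildon}, whose labels we keep.

\begin{theorem}[Wildon]\label{thm:main}
For $n \ge 66$, the multiplicity-free subgroups $G$ of $S_n$ are exactly the
following.
\begin{itemize}
\item[(a1)] $S_n$, $A_n$, $S_{n-1}$, $A_{n-1}$, $S_{n-2} \times S_2$,
$A_{n-2} \times S_2$ and $A_n \cap (S_{n-2} \times S_2)$.
\item[(a2)] For $3 \le k < (n-1)/2$, the groups with
$A_{n-k} \times A_k \le G \le S_{n-k} \times S_k$.
\item[(b1)] For $n = 2k$, the groups with $A_k \times A_k < G \le S_k \wr S_2$.
\item[(b2)] For $n = 2k+1$, the groups with
$A_{k+1} \times A_k < G \le S_{k+1} \times S_k$, and the subgroups of index at
most $2$ in $S_k \wr S_2$, except for $S_k \times S_k$.
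\item[(c)] For $n \in \{2k, 2k+1\}$, the group $S_2 \wr S_k$.
\item[(d)] For $n = 2k$ with $k$ odd, the group $A_{n} \cap (S_2 \wr S_k)$.
\item[(e)] $G_k \times S_{n-k}$ and $G_k \times A_{n-k}$ for
$k \in \{5,6,9\}$, and $A_n \cap (G_k \times S_{n-k})$ for $k \in \{5,6\}$.
\end{itemize}
\end{theorem}

The earlier proofs have two stages. Saxl \cite{Saxl} found a list of candidates
for $G$. Wildon \cite{Wildon}, and independently Godsil and Meagher \cite{GM},
who treat all degrees, then decided which candidates are multiplicity-free.
Wildon's hardest case is that of subgroups of $S_2 \wr S_k$, for which he needs
the decompositions of the characters induced from all four linear characters of
this group. Turek \cite{Turek} has since obtained a more general
classification, using the classification of finite simple groups.

We use neither Saxl's theorem nor these decompositions. Their place is taken by
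one observation.

\begin{lemma}\label{lemma:key}
Let $G \le B \le S_n$ with $G$ multiplicity-free. Then $G$ and $B$ have the
same orbits on the cosets of $B$ in $S_n$. Equivalently,
$B = G\,(B \cap B^x)$ for every $x \in S_n$. In particular $|B:G|$ divides
$|B \cap B^x|$.
\end{lemma}

For example, $B = S_2 \wr S_k \le S_{2k}$ meets two of its conjugates in groups
of orders $2k$ and $4(k-1)$, so $|B:G|$ divides $4$. In \S 1 we apply the lemma
to $S_k \times S_{n-k}$ and to $S_k \wr S_2$, and obtain the following
reduction.

\begin{proposition}\label{prop:cases}
A multiplicity-free subgroup $G$ of $S_n$, where $n \ge 66$, satisfies one of:
\begin{itemize}
\item[(i)] $n = m+k$ with $0 \le k < m$, and
$A_m \times A_k \le G \le S_m \times S_k$;
\item[(ii)] $n \in \{2k,2k+1\}$ and $A_k \times A_k \le G \le S_k \wr S_2$;
\item[(iii)] $n \in \{2k,2k+1\}$ and $G \le S_2 \wr S_k$;
\item[(iv)] $n = m+k$, and $G$ has index at most $2$ in $K \times S_m$ and
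projects onto $K$, where $K \le S_k$ is $G_5$, $G_6$, $G_9$ or $\PGL(2,8)$.
\end{itemize}
\end{proposition}

In \S 2 we find the multiplicity-free groups in each case. Besides textbook
character theory, we quote four general results. None of them concerns
multiplicity-freeness or depends on the classification of finite simple groups.
A group is \emph{$r$-homogeneous} if it is transitive on $r$-subsets.

\begin{itemize}
\item \emph{Jordan} \cite[Theorem~13.9]{Wielandt}. A primitive subgroup of
$S_n$ containing a cycle of prime length $p \le n-3$ contains $A_n$.
\item \emph{Praeger--Saxl} \cite{PS}. A primitive subgroup of $S_n$ not
containing $A_n$ has order less than $4^n$.
\item \emph{Beaumont--Peterson} \cite{BP}. The subgroups of $S_k$ that are
$r$-homogeneous for all $r$ and do not contain $A_k$ are $G_5$, $G_6$, $G_9$
and $\PGL(2,8) \le S_9$.
\item \emph{Nagura} \cite{Nagura}. If $x \ge 25$ then there is a prime between
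$x$ and $6x/5$.
\end{itemize}

Several ingredients are borrowed. Counting orbits on subsets, and using the
Praeger--Saxl bound for primitive groups, go back to Saxl (we rely here on the
accounts of his work in \cite{GM,Turek,Wildon}). Lemma~\ref{lemma:transitive}
follows this method, as do Godsil and Meagher, who also apply the
Beaumont--Peterson theorem. The calculations in \S\S 2.1, 2.2 and 2.4 are
shortened forms of those in \cite{GM,Wildon}. The description of pairs of
matchings in \S 2.3 is classical \cite[\S VII.2]{Macdonald}, and Stembridge
\cite{Stembridge} studied the corresponding double cosets together with the
linear characters of $S_2 \wr S_k$. Lemma~\ref{lemma:key} itself is a form of
the familiar fact that closed subsets of a commutative association scheme are
normal. Our contribution is to base the classification on it.

\section{Proof of Lemma~\ref{lemma:key} and Proposition~\ref{prop:cases}}

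We recall three rules; see \cite{James}. \emph{Young's rule} says that
$(\chi^\mu \times 1_{S_m})\ind$ is the sum of the $\chi^\lambda$ for which
$\lambda$ arises from $\mu$ by adding $m$ nodes in distinct columns.
\emph{Pieri's rule} says the same with $\sgn_{S_m}$ and rows. Finally,
$\chi^\lambda$ occurs in the permutation character on ordered set partitions of
shape $\mu$ if and only if $\lambda$ dominates $\mu$.

Let $t_r(G)$ be the number of orbits of $G \le S_n$ on $r$-subsets. Young's
rule gives
\begin{equation}\label{eq:orbits}
\langle \pi_G, \chi^{(n-r,r)} \rangle = t_r(G) - t_{r-1}(G)
\qquad (1 \le r \le n/2).
\end{equation}
So a multiplicity-free group has $t_r(G) \le r+1$ for $r \le n/2$.

If $G \le B$ then $\pi_B$ is a summand of $\pi_G$, so overgroups of
multiplicity-free groups are multiplicity-free. If $K \le S_k$ and $H \le S_m$
then $\pi_{K \times H} = (\pi_K \times \pi_H)\ind^{S_{k+m}}$. It follows that a
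multiplicity-free group induces a multiplicity-free group on each of its
orbits.

\begin{proof}[Proof of Lemma~\ref{lemma:key}]
Each constituent of $\pi_B$ occurs exactly once in $\pi_B$ and exactly once in
$\pi_G$. Hence $\langle \pi_G, \pi_B \rangle = \langle \pi_B, \pi_B \rangle$.
The two sides count the orbits of $G$ and of $B$ on the cosets of $B$, so these
orbits coincide. The stabiliser of $Bx$ in $B$ is $B \cap B^x$, and $G$ is
transitive on the $B$-orbit of $Bx$ if and only if $B = G\,(B \cap B^x)$.
\end{proof}

We use Jordan's theorem in its usual form for large primes.

\begin{lemma}\label{lemma:prime}
If the order of a transitive group $H \le S_m$ is divisible by a prime $p$ with
$m/2 < p \le m-3$, then $H \ge A_m$.
\end{lemma}

\begin{proof}
The group $H$ is primitive, since $p$ does not divide $|S_a \wr S_b|$ when
$a, b \le m/2$. An element of order $p$ is a $p$-cycle, so Jordan's theorem
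applies.
\end{proof}

\begin{lemma}\label{lemma:transitive}
Let $n \ge 58$ and let $G \le S_n$ be transitive and multiplicity-free. Then
either $G \ge A_n$, or $n = 2k$ and $G$ lies in $S_2 \wr S_k$ or in
$S_k \wr S_2$.
\end{lemma}

\begin{proof}
The index of $G$ is at most the sum $a_n$ of the irreducible character degrees
of $S_n$. This sum is the number of solutions of $g^2 = 1$ in $S_n$, so
$\sum_n a_n x^n/n! = \exp(x + x^2/2)$. Taking $x = 8$, and noting that
$2^{58} > e^{40}$, we get
\[ |G| \ge n!/a_n \ge 8^n e^{-40} > 4^n. \]
If $G$ is primitive then $G \ge A_n$ by the Praeger--Saxl theorem.

Suppose that $G$ has $b$ blocks of size $a$, where $a, b \ge 3$. One of $a$ and
$b$ is at least $8$. The sizes of the intersections of an $8$-subset with the
blocks form a partition of $8$, which is constant on $G$-orbits. Either all ten
partitions of $8$ with at most three parts arise in this way, or all their
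conjugates do. This contradicts $t_8(G) \le 9$.
\end{proof}

\begin{lemma}\label{lemma:halves}
Let $k \ge 33$ and let $G \le S_k \wr S_2$ be multiplicity-free in $S_{2k}$. If
$G_0 = G \cap (S_k \times S_k)$ is transitive on each of the two halves of size
$k$, then $G \ge A_k \times A_k$.
\end{lemma}

\begin{proof}
By Nagura's theorem with $x = 5(k-3)/6$, there is a prime $p$ with
$k/2 + 1 < p \le k-3$. Put $i = k-p+1$. Then $i < k/2 < p$, and $p$ divides
$\binom{k}{i} = k(k-1) \cdots p/i!$.

The cosets of $W = S_k \wr S_2$ correspond to the unordered partitions of the
points into two $k$-sets. Those in which one part has exactly $i$ points in the
first half form a $W$-orbit of size $\binom{k}{i}^2$. By Lemma~\ref{lemma:key}
this is a $G$-orbit, so $p^2$ divides $|G|$. Thus $G$ contains a Sylow
$p$-subgroup of $W$, and hence a $p$-cycle in each half. By
Lemma~\ref{lemma:prime}, $G_0$ induces at least $A_k$ on each half. The
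$G_0$-conjugates of either $p$-cycle therefore generate a non-trivial normal
subgroup of the corresponding simple group $A_k$, that is, the whole of it.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cases}]
We have $t_1(G) \le 2$. If $G$ has an orbit of size $n$ or $n-1$, then
Lemmas~\ref{lemma:transitive} and~\ref{lemma:halves}, applied to this orbit,
put $G$ in case (i), (ii) or (iii). If $G$ has two orbits of equal size, then
Lemma~\ref{lemma:halves} puts it in case (ii).

So let the orbits have sizes $k$ and $m$, where $2 \le k < m$, and let $G$
induce $K \le S_k$ and $H \le S_m$ on them. Apply Lemma~\ref{lemma:key} to
$B = S_k \times S_m$, whose cosets correspond to $k$-subsets. For each
$r \le k$, it shows that $G$ is transitive on the $k$-subsets having $r$ points
in the larger orbit. Hence $K$ and $H$ are both $r$-homogeneous for all
$r \le k$.

We claim that $H \ge A_m$. Being $2$-homogeneous, $H$ is primitive, so if
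$m \ge 58$ the claim follows from Lemma~\ref{lemma:transitive}. Otherwise
$34 \le m \le 57$ and $k \ge 9$. One of the primes $31, 37, 43, 47, 53$ then
lies in $[m-8,m-3]$. It divides $\binom{m}{9}$, and hence $|H|$, so the claim
follows from Lemma~\ref{lemma:prime}.

The kernel of $G \to K$ is a normal subgroup of $H$. It is non-trivial, as
$|G| \ge m!/2 > k!$, so it contains $A_m$. Therefore $G$ has index at most $2$
in $K \times S_m$. If $K \ge A_k$, then $G$ contains every $3$-cycle of
$S_k \times S_m$ and we are in case (i). If not, the Beaumont--Peterson theorem
gives case (iv).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Every group in Theorem~\ref{thm:main} has one of the four forms in
Proposition~\ref{prop:cases}. It remains to decide which groups of these forms
are multiplicity-free.

\subsection{Case (i)}
For $k \le 1$ all the groups are multiplicity-free, since
$\pi_{A_{n-1}} = \phi + \phi'$ with $\phi = \chi^{(n)} + \chi^{(n-1,1)}$. Let
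$k \ge 2$. The four linear characters of $S_m \times S_k$ induce to $\alpha$,
$\beta$, $\beta'$ and $\alpha'$, where
\begin{equation}\label{eq:ab}
\begin{split}
\alpha &= (1_{S_m} \times 1_{S_k})\ind^{S_{m+k}}
        = \sum_{r=0}^k \chi^{(m+k-r,r)}, \\
\beta &= (1_{S_m} \times \sgn_{S_k})\ind^{S_{m+k}}
        = \chi^{(m+1,1^{k-1})} + \chi^{(m,1^k)}.
\end{split}
\end{equation}
The character $\pi_G$ is the sum of those whose linear character is trivial on
$G$. Only hooks can be common to two of them, and the hooks in $\alpha$,
$\beta$, $\beta'$, $\alpha'$ have leg lengths
\[ \{0,1\}, \quad \{k-1,k\}, \quad \{m-1,m\}, \quad \{n-2,n-1\} \]
respectively. So $\alpha$ meets $\beta$, and $\alpha'$ meets $\beta'$, when
$k = 2$; $\beta$ meets $\beta'$ when $m = k+1$; and there are no other
overlaps. Thus the groups that fail to be multiplicity-free are $S_{n-2}$,
$A_{n-2}$ and $A_{k+1} \times A_k$. The others make up (a1), (a2) and the first
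part of (b2).

\subsection{Case (ii)}
Let $W = S_k \wr S_2$. The quotient $W/(A_k \times A_k)$ is dihedral of order
$8$. Its irreducible characters are $1$, $\psi$, $\sgn$, $\psi\sgn$ and $\rho$,
where $\psi$ is linear with kernel $S_k \times S_k$, and
$\rho = (1_{S_k} \times \sgn_{S_k})\ind^W$ has degree $2$. Take $m = k$ in
\eqref{eq:ab}. On induction to $S_{2k}$, the characters $1 + \psi$,
$(1+\psi)\sgn$ and $\rho$ become $\alpha$, $\alpha'$ and $\beta$, and
$\alpha + \alpha' + \beta$ is multiplicity-free.

So when $n = 2k$, the group $G$ is multiplicity-free if and only if $1_G\ind^W$
is. This fails only if $\rho$ occurs twice, that is, only if $|W:G| = 8$. We
obtain (b1).

Let $n = 2k+1$. Inducing $\alpha$ and $\beta$ to $S_n$ gives $\chi^{(2k,1)}$
twice and $\chi^{(k+1,1^k)}$ twice, respectively. If $G$ is multiplicity-free,
then $1_G\ind^W$ therefore contains neither $\psi$ nor $\rho$. So
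$|W:G| \le 2$ and $G \ne S_k \times S_k$.

Conversely, for such a group, $1_G\ind^W$ is $1$, $1 + \sgn$ or $1 + \psi\sgn$.
In $S_{2k}$ we have $t_r(W) = \lfloor r/2 \rfloor + 1$ for $r \le k$. By
\eqref{eq:orbits}, $1_W\ind^{S_{2k}}$ consists of the terms of $\alpha$ with
$r$ even, and so $\psi\ind^{S_{2k}}$ consists of those with $r$ odd. By Young's
rule, each of these stays multiplicity-free on induction to $S_n$. The labels
that appear have at most three rows, so none is conjugate to any of the others
or to itself. Hence $G$ is multiplicity-free, and (b2) is complete.

\subsection{Case (iii)}
The group $B = S_2 \wr S_k$ is the stabiliser of a matching $M$ with $k$ edges.
Its cosets correspond to all such matchings $M^*$, and the groups
$B \cap B^x$ are the groups $D$ of permutations preserving both $M$ and $M^*$.
The union of $M$ and $M^*$ consists of alternating cycles, a common edge
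counting as a cycle of length $2$. When $n$ is odd there is also one
alternating path with an even number of edges. Reflecting each component about
a vertex (the middle vertex, for the path) exchanges $M$ and $M^*$. So all
orbitals are self-paired, the centraliser algebra is commutative, and $B$ is
multiplicity-free. This gives (c).

Now let $G \le B$ be multiplicity-free. If $n$ is odd, choose $M^*$ so that the
path passes through every point. Then $D = 1$, and $G = B$ by
Lemma~\ref{lemma:key}.

Let $n = 2k$, so that $k \ge 33$. The cycles have lengths
$2\ell_1, \ldots, 2\ell_s$, where $(\ell_1, \ldots, \ell_s)$ can be any
partition of $k$. The symmetries of an alternating $2\ell$-cycle that preserve
both matchings form a group of order $2\ell$, generated by the reflections
through midpoints of edges. If the $\ell_j$ are distinct, then $D$ is the
direct product of these groups. The partitions $(k)$ and $(k-1,1)$ give
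$|D| = 2k$ and $|D| = 4(k-1)$. By Lemma~\ref{lemma:key}, $|B:G|$ divides $4$.

The subgroup $A_k$ of the top group $S_k$ is simple, so it acts trivially on
the at most four cosets of $G$ in $B$. Hence its normal closure $N$ in $B$ lies
in $G$. Modulo $N$, the $k$ transpositions generating the base group are equal,
and so central, while $S_k$ has order at most $2$. Thus $|B:N| \le 4$. Let
$\theta(g)$ be the sign of $g \in B$ on the edges of $M$. Then $1$, $\sgn$,
$\theta$ and $\theta\sgn$ are distinct characters trivial on $N$, so
$B/N \cong C_2 \times C_2$ and $G$ is an intersection of their kernels.

By Lemma~\ref{lemma:key}, a non-trivial linear character of $B$ that is trivial
on some $D$ is not trivial on $G$. Each of our reflections of a $2\ell$-cycle
is a product of $\ell$ transpositions. If $\ell$ is odd, it fixes one edge of
$M$ in that cycle and exchanges the others in pairs. So on such a reflection
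\[ \sgn = (-1)^\ell, \qquad\text{and}\qquad
   \theta = (-1)^{(\ell-1)/2} \ \text{ if $\ell$ is odd}. \]
Consequently, when the $\ell_j$ are distinct:
\begin{itemize}
\item $\theta$ is trivial on $D$ if every $\ell_j \equiv 1 \pmod 4$;
\item $\theta\sgn$ is trivial on $D$ if every $\ell_j \equiv 3 \pmod 4$;
\item $\sgn$ is trivial on $D$ if every $\ell_j$ is even.
\end{itemize}
The partial sums of $1+5+9+13$ are $1, 6, 15, 28$, and those of $3+7+11+15$ are
$3, 10, 21, 36$. Each list covers all residues modulo $4$. Increasing the
largest summand by a multiple of $4$, we see that every $k \ge 33$ has
partitions of the first two kinds. (There is none of the second kind for
$k = 32$, which accounts for the bound $n \ge 66$.) If $k$ is even then $(k)$
is of the third kind. Therefore either $G = B$, or $k$ is odd and
$G = A_n \cap B$.

Conversely, let $k$ be odd and let $G = A_n \cap B$, so that
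$\pi_G = \pi_B + \pi_B'$. For every $M^*$ some $\ell_j$ is odd, so $D$ contains
an odd reflection and $B = GD$. Thus $G$ and $B$ have the same orbits on
matchings. This says that
$\langle \pi_G, \pi_B \rangle = \langle \pi_B, \pi_B \rangle$, or
$\langle \pi_B', \pi_B \rangle = 0$. Hence $G$ is multiplicity-free, giving (d).

\subsection{Case (iv)}
We first show that $P = \PGL(2,8)$ is not multiplicity-free in $S_9$, which
rules out $K = P$, and that
\begin{equation}\label{eq:exceptional}
\begin{split}
\pi_{G_5} &= \chi^{(5)} + \chi^{(2,2,1)}, \qquad
\pi_{G_6} = \chi^{(6)} + \chi^{(2,2,2)}, \\
\pi_{G_9} &= \chi^{(9)} + \chi^{(5,1^4)} + \chi^{(4,4,1)} + \chi^{(3,2^3)}
             + \chi^{(1^9)}.
\end{split}
\end{equation}

For $k = 5, 6$, the group $S_k$ acts faithfully on the six cosets of $G_k$. An
element of order $5$ acts as a $5$-cycle, so the action is $2$-transitive and
$\pi_{G_k} - 1$ is irreducible of degree $5$. As $G_k$ contains no
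transposition, this character takes the value $-1$ on transpositions. These two
properties identify it.

The group $P$ is $3$-transitive and $4$-homogeneous of order $504$, so the
stabiliser of a $4$-subset has order $4$. Double transpositions preserve the
cross-ratio, so this stabiliser acts on the subset as the Klein four-group $V$.
Hence $P$ and $G_9$ are transitive on ordered set partitions of shapes
$(6,1^3)$ and $(5,3,1)$. It follows that
\begin{itemize}
\item[$(*)$] no $\chi^\lambda$ with $\lambda \ne (9)$ dominating $(6,1^3)$ or
$(5,3,1)$ occurs in $\pi_P$ or in $\pi_{G_9}$.
\end{itemize}
Let $K$ be $P$ or $G_9$, and let $L \le S_4$ be the group induced on a
$4$-subset by its stabiliser in $K$. By Frobenius reciprocity and Mackey's
formula,
\[ \bigl\langle \pi_K, (\chi^\nu \times 1_{S_5})\ind^{S_9} \bigr\rangle
   = \langle \chi^\nu, 1 \rangle_L . \]
For $K = P$ and $\nu = (2,2)$ the right-hand side is $2$, and the induced
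character is $\chi^{(7,2)} + \chi^{(6,2,1)} + \chi^{(5,2,2)}$. By $(*)$,
$\pi_P$ contains $\chi^{(5,2,2)}$ twice.

For $K = G_9$ we have $V \le L$ and $|L:V|$ divides $3$, so $L \le A_4$. Taking
$\nu = (1^4)$ and using $(*)$ shows that $\chi^{(5,1^4)}$ occurs in
$\pi_{G_9}$. Next, $G_9$ has order $1512$, so it is not transitive on the $630$
ordered set partitions of shape $(4,4,1)$. Every partition strictly dominating
$(4,4,1)$ dominates $(5,3,1)$, so $\chi^{(4,4,1)}$ occurs by $(*)$. Since $P$
is simple and of index $3$ in $G_9$, the group $G_9$ has no subgroup of index
$2$. Thus $G_9 \le A_9$, and $\chi^{(3,2^3)}$ and $\chi^{(1^9)}$ also occur.
The degrees found add up to $1 + 70 + 84 + 84 + 1 = 240 = |S_9 : G_9|$, which
proves \eqref{eq:exceptional}.

Now let $K = G_k$. Either $G = K \times S_m$, or $G$ is the kernel of
$\eta \times \sgn_{S_m}$ for a linear character $\eta$ of $K$ with
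$\eta^2 = 1$. For $k = 9$ we must have $\eta = 1$. For $k = 5, 6$ the only
subgroup of index $2$ in $K$ is $K \cap A_k$, so $\eta$ is $1$ or $\sgn$. The
possibilities for $G$ are therefore exactly the groups in (e). Their
permutation characters are $\gamma$, $\gamma + \delta$ and $\gamma + \gamma'$,
where
\[ \gamma = (\pi_K \times 1_{S_m})\ind^{S_n}, \qquad
   \delta = (\pi_K \times \sgn_{S_m})\ind^{S_n}. \]
In each of the three sums in \eqref{eq:exceptional}, any two labels differ in
length by at least $2$ in some column, and also in some row. By Young's and
Pieri's rules, $\gamma$ and $\delta$ are multiplicity-free. The labels in
$\gamma$ have first row of length at least $m$, and those in $\delta$ and
$\gamma'$ have first column of length at least $m$. No partition of $n$ has
both properties, because $2m - 1 > n$. So all the groups in (e) are
multiplicity-free, and Theorem~\ref{thm:main} is proved. \qed

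\end{document}
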